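# The quasiparticle picture for arbitrary inhomogeneous quantum quenches in rational conformal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of entanglement after a quench to a rational conformal field theory. The initial state is only assumed to satisfy an area law and a local energy bound. We prove that it determines a bounded density of quasiparticle pairs, and that counting these pairs gives the von Neumann mutual information of any two separated unions of intervals. The error is bounded by a constant per interval, uniformly in time and in the sizes of the intervals. No boundary state ansatz, replica trick or slow variation is needed. We verify the assumptions for strips of arbitrary variable width, where the density is found explicitly, and for the ground state of a Dirac fermion with an arbitrary mass profile between two positive constants.

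## 1. Introduction

In a quantum quench a system is prepared in some state, usually the ground state of a gapped hamiltonian, and is then evolved with another hamiltonian. When the evolution is governed by a conformal field theory (CFT) in one space dimension, the entanglement entropy of an interval grows linearly and then saturates. Calabrese and Cardy [1] explained this by a semiclassical picture. Each point of the initial state emits entangled pairs whose members travel in opposite directions at unit speed, and the entropy counts the pairs that have exactly one member in the interval.

Sotiriadis and Cardy [2] extended this analysis to inhomogeneous initial states, which they modelled by a path integral on a strip of variable half-width $\epsilon+h(x)$. For small and slowly varying $h$ they found that the entropy of one interval follows the quasiparticle picture, with a local emission density $\pi c/[24(\epsilon+h(x))]$, where $c$ is the central charge. They also obtained the late time behaviour for a step of finite height. Other profiles, holographic duals and the entanglement hamiltonian were studied in [3–5].

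These results rest on two inputs. The first is that the initial state may be replaced by a conformal boundary state evolved in imaginary time. Actual ground states are not of this form, and the difference affects the stationary state [6]. The second is the analytic continuation of replica correlators, which is delicate for more than one interval. Asplund, Bernamonti, Galli and Hartman [7] argued that the quasiparticle picture for several intervals fails in a generic CFT, and holds when the spectrum is dominated by conserved currents, as it is in rational theories. Their evidence comes mainly from the second Rényi entropy of a homogeneous thermal double state.

On the lattice, the picture has been derived in the scaling limit for homogeneous free fermion quenches [8], and has been proposed for interacting integrable models [9] and for inhomogeneous states [10]. There it depends on a pair structure of the initial state, and can fail without it [11].

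In this paper we remove both inputs for rational CFT. For every initial state with an area law and bounded local energy we prove that

$$
I_t(A:B)=2\int_{\mathcal E_t(A,B)}\sigma(s)\,ds+O(N). \tag{1}
$$

Here $I_t$ is the mutual information at time $t$, $N$ is the number of intervals in $A$ and $B$, and $\mathcal E_t(A,B)$ is the set of points from which one member of a pair reaches $A$ and the other reaches $B$. The density $\sigma$ depends only on the initial state, which need not be pure, Gaussian or translation invariant, and may vary on the scale of its correlation length.

We work with algebras of local observables, so that no ultraviolet cutoff is needed. The use of the Jones index to compare mutual informations follows Longo and Xu [12]. The main new step is a bound on the mutual information lost when a short piece is removed from an interval of right or left movers.

Section 2 contains the precise statement and proof of (1). Section 3 applies it to the strip of variable width and section 4 to a mass quench of a free fermion. We compare with earlier results in section 5 and discuss the interpretation and limitations in section 6. A local entropy bound used in the proof is derived in the appendix.

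## 2. General initial state – CFT approach

### 2.1. Setting and statement of the result

Let $\mathcal R(X)$ and $\mathcal L(X)$ be the von Neumann algebras of right and left moving observables in a bounded open interval $X$ of the coordinates $x-t$ and $x+t$ respectively. We assume that both are completely rational conformal nets [13]. The following properties will be used, stated here for $\mathcal R$.

- The local algebras are hyperfinite factors, and algebras of separated intervals generate a tensor product (the split property). We write $\mathcal R(U)$ for this product when $U$ is a finite union of separated intervals.
- If the closure of an interval $b$ lies inside an interval $X$, then $\mathcal R(X\setminus\bar b)\subset\mathcal R(X)\cap\mathcal R(b)'$ is a subfactor of finite index. A prime denotes the commutant. We write $\mu$ for the larger of the indices for $\mathcal R$ and $\mathcal L$.
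- There are finitely many irreducible representations. We assume that on their direct sum $\mathcal H_*$ the conformal hamiltonian $L_0\ge0$ has at most $e^{C(1+\sqrt E)}$ eigenvalues up to $E$ (Cardy growth).

The full theory assigns to the causal diamond $X\times Y$ a factor $\mathcal M(X\times Y)$, which contains $\mathcal R(X)\otimes\mathcal L(Y)$ with a fixed finite index $\nu$ [14]. Separated spacelike diamonds again generate tensor products. This is what we mean by a rational CFT. Examples are the unitary minimal models, the $SU(n)_k$ models and the compact boson at rational squared radius.

A *region* is a finite union of bounded open intervals $A_i$ with disjoint closures. Its algebra at time $t$ is

$$
\mathcal M_t(A)=\bigotimes_i\mathcal M\big((A_i-t)\times(A_i+t)\big).
$$

The initial state $\omega$ is assumed to be normal on each local algebra. For two algebras that generate a tensor product, written $\mathcal P\mathcal Q$, the mutual information is the Araki relative entropy

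$$
I(\mathcal P:\mathcal Q)=S(\omega_{\mathcal P\mathcal Q}\,\|\,\omega_{\mathcal P}\otimes\omega_{\mathcal Q}).
$$

We set $I_t(A:B)=I(\mathcal M_t(A):\mathcal M_t(B))$.

We take a fixed microscopic length as the unit, and assume that there is a constant $K$ such that the following conditions hold.

**(A) Area law.** For any two bounded intervals $X,Y$ at distance at least 1,

$$
I\big(\mathcal R(X)\mathcal L(X):\mathcal R(Y)\mathcal L(Y)\big)\le K .
$$

**(E) Bounded local energy.** For every interval of length 3 and each chirality, the restriction of $\omega$, translated to $(-\frac32,\frac32)$, extends to a density matrix $\rho$ on $\mathcal H_*$ with $\mathrm{Tr}\,\rho\sqrt{L_0}\le K$.

Condition (A) follows from a uniform bound on the initial mutual information between separated intervals. Condition (E) is weaker than a bound on $\mathrm{Tr}\,\rho L_0$. The weaker form is useful because a sudden quench can produce an ultraviolet divergent energy density.

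**Theorem.** *Let $\omega$ satisfy (A) and (E). There is a function $\sigma$ on the line, with $0\le\sigma\le C(1+K)$, such that for all $t$ and all regions $A,B$ at distance at least 4,*

$$
\Big|\,I_t(A:B)-2\int_{\mathcal E_t(A,B)}\sigma(s)\,ds\,\Big|\le C(1+K)N, \tag{2}
$$

*where $N$ is the total number of intervals in $A$ and $B$, the constant $C$ depends only on the CFT, and*

$$
\mathcal E_t(A,B)=\big[(A-t)\cap(B+t)\big]\cup\big[(A+t)\cap(B-t)\big].
$$

In the rest of this section $O(1)$ means bounded by $C(1+K)$.

### 2.2. Entropy inequalities

We need five facts. The first two are standard properties of relative entropy [15, chapter 5].

**(a) Monotonicity.** Mutual information does not increase when either algebra is restricted, or more generally under a normal unital completely positive map on either side. It is continuous along increasing sequences of algebras. If $\omega\le\lambda\varphi$ for states $\omega,\varphi$, then $S(\omega\|\varphi)\le\log\lambda$.

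**(b) Chain rule.** For normal states $\alpha$ on $\mathcal P$ and $\beta$ on $\mathcal Q$,

$$
S(\omega\|\alpha\otimes\beta)=I(\mathcal P:\mathcal Q)+S(\omega_{\mathcal P}\|\alpha)+S(\omega_{\mathcal Q}\|\beta)\ \ge\ I(\mathcal P:\mathcal Q). \tag{3}
$$

Apply this to the relative entropy between $\omega$ and the product of four marginals, grouped in two different ways. This gives

$$
\begin{aligned}
&I(\mathcal P_1\mathcal P_2:\mathcal Q_1\mathcal Q_2)+I(\mathcal P_1:\mathcal P_2)+I(\mathcal Q_1:\mathcal Q_2)\\
&\qquad=I(\mathcal P_1\mathcal Q_1:\mathcal P_2\mathcal Q_2)+I(\mathcal P_1:\mathcal Q_1)+I(\mathcal P_2:\mathcal Q_2).
\end{aligned}
$$

By (a), the second and third terms on the left are each at most the first term on the right. Hence, if $I(\mathcal P_1\mathcal Q_1:\mathcal P_2\mathcal Q_2)\le K$,

$$
\big|I(\mathcal P_1\mathcal P_2:\mathcal Q_1\mathcal Q_2)-I(\mathcal P_1:\mathcal Q_1)-I(\mathcal P_2:\mathcal Q_2)\big|\le K. \tag{4}
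$$

Taking $\mathcal Q_2$ trivial in the identity gives instead

$$
I(\mathcal P_1\mathcal P_2:\mathcal Q)\le I(\mathcal P_1:\mathcal Q)+I(\mathcal P_1\mathcal Q:\mathcal P_2). \tag{5}
$$

**(c) Index.** If $\mathcal P_0\subset\mathcal P$ is a subfactor of index $\lambda$ and $\mathcal Q$ is a factor, then

$$
I(\mathcal P_0:\mathcal Q)\le I(\mathcal P:\mathcal Q)\le I(\mathcal P_0:\mathcal Q)+\log\lambda . \tag{6}
$$

To see this, let $\mathsf E$ be the minimal conditional expectation onto $\mathcal P_0$, tensored with the identity on $\mathcal Q$. The Pimsner–Popa inequality [16] gives $\omega\le\lambda\,\omega\circ\mathsf E$. The state $\varphi=(\omega_{\mathcal P_0}\otimes\omega_{\mathcal Q})\circ\mathsf E$ is a product, and by [15, theorem 5.15]

$$
S(\omega\|\varphi)=I(\mathcal P_0:\mathcal Q)+S(\omega\|\omega\circ\mathsf E).
$$

Now use (3) and (a).

**(d) Duality.** Let $\Psi$ be a unit vector in $\mathbb C^d\otimes\mathcal H_1$ and let $\mathcal F$ be the matrix algebra of the first factor. Let $\mathcal P$ be a von Neumann algebra on $\mathcal H_1$, with commutant $\mathcal P^c$ on $\mathcal H_1$. In the state $\Psi$,

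$$
I(\mathcal F:\mathcal P)+I(\mathcal F:\mathcal P^c)=2S(\mathcal F), \tag{7}
$$

where $S(\mathcal F)$ is the von Neumann entropy. This is the duality of conditional entropy [17, section 3]. It holds because $S(\mathcal F)-I(\mathcal F:\mathcal P)$ is the expectation in $\Psi$ of the logarithm of Connes' spatial derivative $d\omega_{\mathcal P}/d\omega_{\mathcal P^c}$, which is inverted when the two algebras are exchanged.

**(e) Local bound.** Let $b$ be a unit interval and $\hat b$ the concentric interval of length 3. Take any normal representation of $\mathcal R(\hat b)$ in which $\omega$ is given by a vector. Under (E), in that vector state,

$$
I\big(\mathcal R(b):\mathcal R(\hat b)'\big)\le C_0=C(1+K), \tag{8}
$$

and likewise for $\mathcal L$. Notice that the commutant includes all the left movers and any purifying system. This bound is derived in the appendix.

### 2.3. Removal of a gap

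Adjacent intervals have infinite mutual information, so the area law can only be applied after gaps have been opened in the regions. We first show that each gap costs a bounded amount.

Call $[2j,2j+1]$ a *gap* and $X_{ij}=(2i+1,2j)$ a *grid interval*, for integers $i<j$. A *grid set* is a finite union of grid intervals. Disjoint grid sets are at distance at least 1. A gap is either disjoint from a grid set, or lies inside it together with a unit interval on each side.

For grid sets with $U\cap U'=V\cap V'=\emptyset$ define

$$
\mathcal I=I(\mathcal P:\mathcal Q),\qquad \mathcal P=\mathcal R(U)\mathcal L(V),\qquad \mathcal Q=\mathcal R(U')\mathcal L(V').
$$

We claim that *removing one gap from one of the four sets lowers $\mathcal I$ by at most $C_1=C_0+\log\mu$.*

By symmetry we may suppose that the gap lies in $U$. Let $b$ be its interior, so that $\hat b\subset U$. Choose a bounded interval $W$ containing all four sets. On the vacuum Hilbert space the algebra $\mathcal R(W)\mathcal L(W)$ has a cyclic and separating vector, so its normal state $\omega$ is given by a vector $\Psi$. Put $\mathcal P_1=\mathcal P\cap\mathcal R(b)'$.

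Let $\mathcal F\subset\mathcal Q$ be a unital matrix subalgebra, and factorise the Hilbert space as in (d). Both $\mathcal P$ and $\mathcal P_1$ act on $\mathcal H_1$. We have $\mathcal P_1^c=\mathcal P^c\,\mathcal R(b)$, and this is a tensor product by the split property. Using (7) twice and then (5),

$$
\begin{aligned}
I(\mathcal F:\mathcal P)-I(\mathcal F:\mathcal P_1)
&=I(\mathcal F:\mathcal P^c\mathcal R(b))-I(\mathcal F:\mathcal P^c)\\
&\le I(\mathcal F\mathcal P^c:\mathcal R(b)).
\end{aligned}
$$

The algebra $\mathcal F\mathcal P^c$ commutes with $\mathcal R(\hat b)\subset\mathcal P$, so by (8) the last term is at most $C_0$. Since $\mathcal Q$ is hyperfinite, we can let $\mathcal F$ increase to $\mathcal Q$ and obtain

$$
I(\mathcal P:\mathcal Q)\le I(\mathcal P_1:\mathcal Q)+C_0 .
$$

Finally, $\mathcal R(U\setminus\bar b)\mathcal L(V)$ has index at most $\mu$ in $\mathcal P_1$, so (6) proves the claim.

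### 2.4. Mutual information

The emission density is built from a static quantity, the mutual information between the two chiralities in an interval of the initial state:

$$
J(X)=I(\mathcal R(X):\mathcal L(X)).
$$

By (8), $J(X)\le C_0$ for a unit interval.

Suppose that removing a gap splits a grid interval $X$ into $X'$ and $X''$. Remove the gap from both $\mathcal R(X)$ and $\mathcal L(X)$ using section 2.3, and then apply (4) with the area law. This gives

$$
|J(X)-J(X')-J(X'')|\le 2C_1+K. \tag{9}
$$

In particular $J$ is finite on all grid intervals. Define

$$
\Sigma_0=0,\qquad \Sigma_j=J(X_{0j})\ \ (j>0),\qquad \Sigma_j=-J(X_{j0})\ \ (j<0).
$$

This sequence is non-decreasing by (a). One application of (9) gives $J(X_{ij})=\Sigma_j-\Sigma_i+O(1)$ for all $i<j$, and in particular $\Sigma_{j+1}-\Sigma_j=O(1)$. We set

$$
\sigma(s)=\tfrac12(\Sigma_{j+1}-\Sigma_j)\quad\text{for } s\in(2j+1,2j+2), \tag{10}
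$$

and $\sigma=0$ on the gaps. Then $\sigma$ is bounded as stated, and for every grid interval

$$
J(X)=2\int_X\sigma+O(1). \tag{11}
$$

Next we evaluate $\mathcal I$ for four grid sets with $n$ components in total. Mark the gaps that are adjacent to an endpoint of any of the sets. There are at most $2n$ of them. Each lies in at most one of $U,U'$ and at most one of $V,V'$, so removing all of them from all the sets changes $\mathcal I$ by at most $4nC_1$.

The marked gaps cut out fewer than $2n$ grid intervals $X_1<X_2<\cdots$, which we call blocks. Each block is either contained in or disjoint from each of the four sets. The two algebras have therefore become $\bigotimes_k\mathcal P_k$ and $\bigotimes_k\mathcal Q_k$, with $\mathcal P_k,\mathcal Q_k\subset\mathcal R(X_k)\mathcal L(X_k)$.

The blocks to the left of $X_k$ lie in one interval at distance at least 1 from $X_k$. We can therefore split off the blocks one at a time using (4) and (A), and find

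$$
\Big|\mathcal I-\sum_kI(\mathcal P_k:\mathcal Q_k)\Big|\le 4nC_1+2nK .
$$

The algebras $\mathcal P_k$ and $\mathcal Q_k$ cannot both contain the same chirality. Hence either one of them is trivial, or one is $\mathcal R(X_k)$ and the other is $\mathcal L(X_k)$. The second case occurs exactly when

$$
X_k\subset\mathcal E=(U\cap V')\cup(V\cap U'),
$$

and the block then contributes $J(X_k)$. From (11) we conclude that

$$
\mathcal I=2\int_{\mathcal E}\sigma+O(n). \tag{12}
$$

We can now complete the proof. Applying (6) on each side,

$$
0\le I_t(A:B)-I\big(\mathcal R(A-t)\mathcal L(A+t):\mathcal R(B-t)\mathcal L(B+t)\big)\le N\log\nu .
$$

Round each interval of $A\pm t$ and $B\pm t$ outwards to a grid interval. Each endpoint moves by less than 2. Since $A$ and $B$ are at distance at least 4, sets of the same chirality remain disjoint. Likewise round each interval inwards, discarding it if it contains no grid interval.

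By (a), the chiral mutual information lies between the two corresponding values of $\mathcal I$. Both are given by (12) with $n\le2N$, and in both cases $\mathcal E$ differs from $\mathcal E_t(A,B)$ by a set of length at most $CN$. Since $\sigma$ is bounded, (2) follows. ∎

### 2.5. Entanglement entropy

For a pure state, half the mutual information between $A$ and its complement, with a buffer between them, is a standard regularisation of the entanglement entropy [18]. Accordingly we define

$$
S_A(t)=\tfrac12\sup_BI_t(A:B),
$$

where $B$ runs over regions at distance at least 4 from $A$. By monotonicity it suffices to take for $B$ all such points in an increasing sequence of bounded windows. The theorem then gives

$$
S_A(t)=\int_{(A-t)\,\triangle\,(A+t)}\sigma(s)\,ds+O(N), \tag{13}
$$

where $\triangle$ is the symmetric difference. For one interval $A=(x_1,x_2)$ of length $l$ and $t\ge0$ this reads

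$$
S_A(t)=O(1)+\begin{cases}
\displaystyle\int_{x_1-t}^{x_1+t}\sigma+\int_{x_2-t}^{x_2+t}\sigma, & t<l/2,\\[3mm]
\displaystyle\int_{x_1-t}^{x_2-t}\sigma+\int_{x_1+t}^{x_2+t}\sigma, & t>l/2 .
\end{cases} \tag{14}
$$

In the same way, the entropy between the two half-lines meeting at $x$ is $\int_{x-t}^{x+t}\sigma+O(1)$.

For three regions $A,B,B'$ at mutual distances at least 4, the set $\mathcal E_t(A,B\cup B')$ is the disjoint union of $\mathcal E_t(A,B)$ and $\mathcal E_t(A,B')$. The tripartite information is therefore bounded at all times:

$$
I_t(A:B)+I_t(A:B')-I_t(A:B\cup B')=O(N). \tag{15}
$$

## 3. Application to the strip of variable width

We first consider the states of [2], without assuming that the variation of the width is small or slow. Let $w$ be any continuous function with $0<w_-\le w(x)\le w_+$. Let $g$ be the conformal map from $\{x+i\tau:|\tau|<w(x)\}$ onto $\{|\mathrm{Im}\,z|<\pi/2\}$ that is real and increasing on the real axis. Then $\Phi=e^g$ maps the strip onto the right half-plane.

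Suppose that both chiralities are described by the same net $\mathcal A$ and that the boundary condition preserves it. The method of images identifies

$$
\mathcal L(X)\to\mathcal A(\Phi(X)),\qquad \mathcal R(X)\to\mathcal A(-\Phi(X)),
$$

and identifies $\omega$ with the vacuum of $\mathcal A$. We take this as the definition of the state on the chiral algebras. Its locally normal extension to $\mathcal M$, which encodes the choice of boundary condition, plays no role.

On the real axis $g'$ is the density of the hyperbolic metric of the strip. Comparison with the two strips of constant width, by the Schwarz lemma, gives

$$
\frac{\pi}{2w_+}\le g'(x)\le\frac{\pi}{2w_-}.
$$

We use two results of Xu [19, theorems 1.1 and 1.2] on the vacuum mutual information $I_{\mathcal A}(\xi)$ of two separated intervals with cross ratio $\xi$, where $\xi\to1$ as the intervals touch. It is finite for $0<\xi<1$, and in a completely rational net

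$$
\Big|I_{\mathcal A}(\xi)-I_{\mathcal A}(1-\xi)-\frac c6\log\frac{\xi}{1-\xi}\Big|\le\frac12\log\mu . \tag{16}
$$

To verify (A), let $X\subset(-\infty,x)$ and $Y\subset(x+1,\infty)$. Their images lie in $|y|<\Phi(x)$ and $|y|>\lambda\Phi(x)$ respectively, with $\lambda=e^{\pi/2w_+}>1$. On the circle these are two separated intervals whose cross ratio does not depend on $x$. Their finite mutual information is the required bound.

To verify (E), note that on the left movers near $x$ the state is the vacuum transformed by

$$
y\mapsto\Phi(x+y)/\Phi(x),\qquad |y|\le2,
$$

and similarly for the right movers. The first derivative of this map is bounded above and below, uniformly in $x$. Its higher derivatives are uniformly bounded by Cauchy's estimates, because $g$ is analytic with bounded imaginary part in $|\tau|<w_-$. These maps therefore extend to diffeomorphisms of the circle with uniform bounds of the same kind. The expectation of $L_0$ in the transformed vacuum is an integral involving only the first three derivatives, through the Schwarzian. It is thus bounded uniformly in $x$.

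The density can now be computed. For $X=(x_1,x_2)$ and $s=g(x_2)-g(x_1)$, the intervals $\pm\Phi(X)$ have cross ratio $\xi=\tanh^2(s/2)$, so that $\xi/(1-\xi)=\sinh^2(s/2)$. Using (16) for $s\ge1$ and monotonicity for $s<1$, we find $J(X)=cs/6+O(1)$. By (11) we may therefore take

$$
\sigma(x)=\frac c{12}\,g'(x),\qquad I_t(A:B)=\frac c6\int_{\mathcal E_t(A,B)}g'(s)\,ds+O(N). \tag{17}
$$

The constant in the error depends only on the CFT and on $w_\pm$.

## 4. Application to a free field mass quench

We now consider the true ground state of an inhomogeneous gapped hamiltonian. Take a Dirac fermion with one-particle hamiltonian

$$
H_0=\begin{pmatrix}p&m_0(x)\\ m_0(x)&-p\end{pmatrix},\qquad p=-i\partial_x,\qquad 0<m_-\le m_0(x)\le m_+ .
$$

The profile $m_0$ is only assumed to be measurable. At $t=0$ the mass is set to zero, and we call the massless hamiltonian $D$. We take for $\mathcal M$ the even part of the field algebra, and for $\mathcal R$ and $\mathcal L$ the even parts of its chiral components. This is a rational CFT with $\nu=2$ and $\mu=4$.

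In the basis $(1,\pm i)/\sqrt2$ the operator $H_0$ is off-diagonal, with entries $p\pm im_0$. Since $|\mathrm{Im}\langle f,(p\pm im_0)f\rangle|\ge m_-\|f\|^2$, it has no spectrum in $(-m_-,m_-)$. The initial state is the Gaussian state with covariance $P=\frac12(1-\mathrm{sgn}\,H_0)$. We write $P_0=\frac12(1-\mathrm{sgn}\,D)$ for the massless vacuum.

### 4.1. Local energy

Let $\chi$ be a smooth, compactly supported cutoff, equal to 1 on the interval considered, such that $\tilde\chi=(1-\chi^2)^{1/2}$ is also smooth. Put $Z=(1+p^2)^{1/8}\chi$. We first show that the two chirality-diagonal blocks of $Z(P-P_0)Z^*$ are trace class.

In momentum space, the Hilbert–Schmidt norm satisfies, for $\eta\ge1$,

$$
\|Z(D\pm i\eta)^{-1}\|_2^2\le C\int dk\,\frac{(1+k^2)^{1/4}}{k^2+\eta^2}\le C\eta^{-1/2}. \tag{18}
$$

Since $\|(D+i)(H_0+i)^{-1}\|\le1+m_+$, the operator $Z(H_0+i)^{-1}$ is also Hilbert–Schmidt. Now write

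$$
\mathrm{sgn}\,E=r(E)+\frac1\pi\int_0^\infty ds\sum_\pm\frac1{E\pm i\eta},\qquad \eta=\sqrt{1+s^2}.
$$

The integral term equals $E/\sqrt{1+E^2}$, so $|r(E)|\le(1+E^2)^{-1}$. Hence $Zr(H_0)Z^*$ and $Zr(D)Z^*$ are trace class.

For the integral term let $G$ and $G_0$ be the resolvents of $H_0$ and $D$ at $\mp i\eta$, and let $\hat m=H_0-D$. Then

$$
G-G_0=-G_0\hat mG_0+G_0\hat mG\hat mG_0 .
$$

The first term is off-diagonal in chirality. By (18) and $\|G\|\le1/\eta$, the second has trace norm at most $Cm_+^2\eta^{-3/2}$ when placed between $Z$ and $Z^*$. This is integrable in $s$, which proves the assertion with a bound depending only on $m_+$ and $\chi$.

Next consider the covariance

$$
\tilde P=\chi P\chi+\tilde\chi P_0\tilde\chi .
$$

It satisfies $0\le\tilde P\le1$ and agrees with $P$ on the interval. Map the line to the circle by the Cayley transform, which takes $P_0$ to the vacuum covariance on the circle and preserves Sobolev regularity on compact sets. We have

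$$
\tilde P-P_0=\chi(P-P_0)\chi+(\chi P_0\chi+\tilde\chi P_0\tilde\chi-P_0).
$$

The bracket has a smooth kernel, because $\chi(x)\chi(y)+\tilde\chi(x)\tilde\chi(y)-1$ vanishes at the pole of the kernel of $P_0$.

The mean number of particles or holes in the mode $k\in\mathbb Z+\frac12$ is $n_k=|(\tilde P-P_0)_{kk}|$. The trace class bound therefore gives, for each chirality,

$$
\sum_k|k|^{1/2}n_k\le C .
$$

In particular the total mean number of excitations is finite, so $\tilde P$ defines a density matrix on Fock space. As the interval was arbitrary, $\omega$ is locally normal.

Finally, $L_0=\sum_k|k|N_k$ with commuting occupation numbers $N_k\in\{0,1\}$, so $\sqrt{L_0}\le\sum_k|k|^{1/2}N_k$. The chiral Fock space is the sum of two inequivalent irreducible representations of the even algebra. This proves (E), uniformly in the position of the interval.

### 4.2. Area law

Let $X\subset(-\infty,x)$ and $Y\subset(x+1,\infty)$, and let $v_j$ be the singular values of $1_XP1_Y$. We first show that $\sum_j\sqrt{v_j}\le C$, with $C$ depending only on $m_\pm$.

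Because of the gap, $\mathrm{sgn}\,E$ agrees on the spectrum with a smooth odd function whose derivative has compact support. It can therefore be written there as

$$
\int_0^\infty\phi(\tau)\,\frac{\sin E\tau}{\tau}\,d\tau
$$

with a Schwartz function $\phi$. The evolution $e^{i\tau H_0}$ propagates at unit speed. Between unit intervals $Q,Q'$ at distance $d\ge1$ we may thus insert a smooth factor that vanishes for $\tau\le d/2$ and equals 1 for $\tau\ge d$. Integration by parts then gives

$$
1_QP1_{Q'}=1_QF_d(H_0)1_{Q'},\qquad |F_d(E)|\le Cd^{-6}(1+|E|)^{-3}. \tag{19}
$$

Now let $G=(H_0+i)^{-1}$. For a smooth cutoff $\chi$, the $n$th singular value of $\chi G$ is $O(1/n)$, as it is for $D$. If $\chi_1$ is another cutoff, equal to 1 on the support of $\chi$, then

$$
\chi G^{k+1}=\chi G\,\big(\chi_1G^k+[H_0,\chi_1]\,G^k\,G\big).
$$

The commutator is $\chi_1'$ times a constant matrix. By induction, the $n$th singular value of $\chi G^3$ is $O(n^{-3})$. That of $1_QP1_{Q'}$ is then at most $Cd^{-6}n^{-3}$, by (19).

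The sum of the square roots of the singular values is subadditive under addition of operators [20]. Dividing the two half-lines into unit intervals gives $d$ pairs at distance $d$. Hence

$$
\sum_j\sqrt{v_j}\le C\sum_{d\ge1}d\cdot d^{-3}\sum_{n\ge1}n^{-3/2}<\infty .
$$

In the singular bases of $1_XP1_Y$, each $v_j$ gives two elementary contractions between $X$ and $Y$. We label them by $\alpha$, with weights $v_\alpha$. For even polynomials $a$ and $y$ in the fields on $X$ and $Y$, Wick's theorem takes the form

$$
\omega(ay)=\sum_{T}\pm\Big(\prod_{\alpha\in T}v_\alpha\Big)\,\omega(\delta_Ta)\,\omega(\delta'_Ty).
$$

Here $T$ runs over finite sets of contractions. The maps $\delta_T$ and $\delta_T'$ are iterated graded commutators with the corresponding normalised creation or annihilation operators, so each has norm at most $2^{|T|}$.

This is an expansion of the form (A.1) of the appendix, with $\Lambda\le\prod_j(1+2\sqrt{v_j})^2$. By (A.2),

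$$
I_0(X:Y)\le2\log2+8\sum_j\sqrt{v_j}\le C .
$$

This proves (A). Equations (2) and (13)–(15) therefore hold for this quench with no further assumption, and with constants that depend only on $m_\pm$.

## 5. Comparison with earlier results

For a strip of constant half-width $\epsilon$ we have $g(z)=\pi z/2\epsilon$, and (17) gives $\sigma=\pi c/24\epsilon$, as in [1]. For $w=\epsilon+h$ with $h$ small and slowly varying, the map computed in [2] gives

$$
\sigma(x)\simeq\frac{\pi c}{24\epsilon}\Big(1-\frac{h(x)}{\epsilon}\Big).
$$

Equation (14) then reproduces the extensive terms of the entropy formula of [2]. The remaining terms of that formula are bounded, and lie within our error. For a step from $\epsilon$ to $\epsilon+\alpha$, the entropy between the two half-lines grows asymptotically at the rate $\frac{\pi c}{24}\big(\frac1\epsilon+\frac1{\epsilon+\alpha}\big)$, again as in [2].

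For general profiles, the local rule $\sigma=\pi c/24w(x)$ is only a lower bound on the integrated density. Indeed Ahlfors' distortion theorem [21] gives

$$
g(x_2)-g(x_1)\ge\frac\pi2\int_{x_1}^{x_2}\frac{dx}{w(x)}-4\pi .
$$

The local rule can be wrong by an arbitrarily large factor. Let $w=w_+$ except at very thin notches that reach down to $w_-$ and are spaced $w_-$ apart. Every real point is then within $\frac32w_-$ of the boundary, so Koebe's one-quarter theorem gives $g'\ge1/(3w_-)$. The average of $\pi/2w$, however, is close to $\pi/2w_+$.

For one interval or a half-line in a strip state, the replica method already expresses the entropy in terms of the conformal map [2, 4, 5]. What (17) adds for these states is the von Neumann mutual information of arbitrary regions, with a uniform error bound. Already at constant width, it proves for rational theories the behaviour that [7] inferred from Rényi entropies. The general formula (2) also applies to states that have no strip representation.

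## 6. Discussion and conclusions

### 6.1. The quasiparticle interpretation

The proof gives the elements of the semiclassical picture a precise meaning. The two members of a pair are the right and left moving algebras of the same piece of the initial line. The density of pairs is half the mutual information per unit length between these algebras. Different pieces contribute independently, up to a bounded error, because of the area law. Observables that are not products of chiral ones contribute at most $\log\nu$ per interval.

No pair structure had to be assumed for the initial state. On the lattice, correlations between several modes with different velocities can produce an extensive tripartite information [11]. In a rational CFT there are only two velocities, and (15) excludes this for every state satisfying (A) and (E).

The result also bears on a question raised in [2], namely how much of the initial profile is remembered at late times. For the local quantities considered there, only the limits at $\pm\infty$ survive. The mutual information retains much more. For any interval $X$ and all sufficiently large $t$,

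$$
I_t(X+t:X-t)=2\int_X\sigma+O(1).
$$

The whole coarse-grained profile can therefore be recovered at arbitrarily late times. The same relation shows that $\sigma$ is unique up to the addition of a function with bounded primitive.

### 6.2. Range of validity

The area law enters only through intervals inside a window containing the origin and the sets $A\pm t$ and $B\pm t$. If it is violated logarithmically, the same proof gives an error of order $N$ times the logarithm of the size of that window.

Some restriction on the CFT is expected to be necessary, in view of [7]. If $\nu$ is infinite, our argument still gives the lower bound in (2), with $\sigma$ defined by the rational chiral subalgebra. We have not treated chiral algebras with infinite $\mu$, which include the non-compact boson used in [2] and the compact boson at irrational squared radius. We have also not treated a massive final hamiltonian.

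Finally, the theorem does not determine the bounded terms. For a general state, including the mass quench of section 4, it gives $\sigma$ through the static quantity (10) rather than in closed form. Conditions (A) and (E) are natural for ground states of gapped hamiltonians, but we have verified them only for the two families above.

## Appendix. Derivation of the local bound

We prove (8). Entanglement bounds of this kind for the vacuum were derived from nuclearity in [22, 23]. The first step below adapts the separable domination argument of [22], and the second uses the commutator method of [24].

**Domination by a product.** Suppose that a normal state on $\mathcal P\otimes\mathcal Q$ has an expansion in normal functionals

$$
\omega=\sum_k\varphi_k\otimes\psi_k,\qquad \Lambda=\sum_k\big(\|\varphi_k\|\,\|\psi_k\|\big)^{1/2}<\infty . \tag{A.1}
$$

Rescale so that $\|\varphi_k\|=\|\psi_k\|$. Decompose into hermitian parts, $\varphi_k=\varphi_k'+i\varphi_k''$, and similarly for $\psi_k$. Since $\omega$ is hermitian,

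$$
\omega=\sum_k(\varphi_k'\otimes\psi_k'-\varphi_k''\otimes\psi_k'').
$$

For hermitian functionals the Jordan decomposition gives $\pm\varphi\otimes\psi\le|\varphi|\otimes|\psi|$. Put $\alpha=\sum_k(|\varphi_k'|+|\varphi_k''|)$ and define $\beta$ similarly. Then, using (3) and (a),

$$
\omega\le\alpha\otimes\beta,\qquad \|\alpha\|,\|\beta\|\le2\Lambda,\qquad I(\mathcal P:\mathcal Q)\le2\log(2\Lambda). \tag{A.2}
$$

**Energy eigenstates.** Translate $b$ to the origin and work on $\mathcal H_*$, with an eigenbasis $L_0e_j=E_je_j$. Let $a\in\mathcal R(b)$ and $y\in\mathcal R(\hat b)'$. There is a $\theta_0>0$ such that $e^{i\theta L_0}ae^{-i\theta L_0}$ belongs to $\mathcal R(\hat b)$ for $|\theta|<\theta_0$. It then commutes with $y$, so that

$$
\langle e_j,a\,e^{-i\theta(L_0-E_j)}y\,e_j\rangle=\langle e_j,y\,e^{i\theta(L_0-E_j)}a\,e_j\rangle,\qquad|\theta|<\theta_0 . \tag{A.3}
$$

Choose a real even function $u$ with $\int u=1$ and $|u(E)|\le Ce^{-|E|^{3/4}}$, whose Fourier transform is supported in $(-\theta_0,\theta_0)$. The Fourier transform of a suitable Gevrey bump function has these properties. Put $F(E)=\int_E^\infty u$. This function is bounded, and $|F(E)|\le Ce^{-E^{2/3}}$ for $E\ge0$.

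The function $F-\frac12$ is odd and is a superposition of $e^{i\theta E}$ with $|\theta|<\theta_0$. By (A.3), its contributions to the two terms on the right below cancel, and so

$$
\langle e_j,ay\,e_j\rangle=\langle e_j,aF(L_0-E_j)y\,e_j\rangle+\langle e_j,yF(L_0-E_j)a\,e_j\rangle .
$$

Inserting the eigenbasis gives an expansion (A.1) with

$$
\Lambda_j\le2\sum_k|F(E_k-E_j)|^{1/2}.
$$

Suppose that $E_j\le n^2$ for an integer $n\ge1$. By Cardy growth there are at most $e^{Cn}$ terms with $E_k\le2n^2$. In the remaining terms $E_k-E_j\ge E_k/2$, so their sum is bounded by a constant, again by Cardy growth. Thus (A.2) shows that the state of $e_j$ is dominated by a product $\alpha_j\otimes\beta_j$ with $\|\alpha_j\|,\|\beta_j\|\le e^{Cn}$.

**General states.** The left side of (8) does not depend on the representation. Indeed, let $\Pi$ project onto the cyclic subspace generated by $\mathcal R(\hat b)$ from the vector $\Psi$ that represents $\omega$. The channels $y\mapsto\Pi y\Pi$ and $y\mapsto y+\langle\Psi,y\Psi\rangle(1-\Pi)$ pass between the full commutant and the commutant on this subspace. Both preserve the joint state with $\mathcal R(b)$. By (a) the mutual information equals its value in the cyclic representation, which is unique.

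We may therefore use a purification $\Psi=\sum_je_j\otimes\zeta_j$ of the density matrix $\rho$ in (E). Let $\Psi_n$ be its projection onto $L_0\le n^2$, and put $q_n=1-\|\Psi_n\|^2$. The vector $\Psi_n$ is a sum of at most $e^{Cn}$ terms. Writing $\omega_\Xi$ for the functional of a vector $\Xi$, the Cauchy–Schwarz inequality gives, on $\mathcal R(b)\otimes\mathcal R(\hat b)'$,

$$
\omega_{\Psi_n}\le e^{Cn}\sum_{E_j\le n^2}\alpha_j\otimes\beta_j\otimes\omega_{\zeta_j}
\le e^{Cn}\Big(\sum_{E_j\le n^2}\alpha_j\Big)\otimes\Big(\sum_{E_j\le n^2}\beta_j\otimes\omega_{\zeta_j}\Big).
$$

Each bracket has norm at most $e^{Cn}$. Normalise the brackets and average each of them over $n$ with weights $2^{-n}$. This gives a single product state $\varphi$ and a constant $\gamma>0$, depending only on the CFT, such that

$$
\omega_{\Psi_n}\le e^{\gamma n}\varphi\qquad\text{for all }n\ge1. \tag{A.4}
$$

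Kosaki's variational formula [15, theorem 5.11] implies

$$
S(\omega_\Psi\|\varphi)\le\int_0^1\big(1-\Theta(r)\big)\frac{dr}r,\qquad
\Theta(r)=\inf_{x+y=1}\Big[\omega_\Psi(y^*y)+\frac{\varphi(xx^*)}r\Big],
$$

where $x,y$ run over the algebra. Let $p_n=1-q_n=\langle\Psi_n,\Psi\rangle$. For $x+y=1$, (A.4) and Cauchy–Schwarz give

$$
p_n\le\|x^*\Psi_n\|+\sqrt{p_n}\,\|y\Psi\|\le(e^{\gamma n}r+p_n)^{1/2}\Big[\omega_\Psi(y^*y)+\frac{\varphi(xx^*)}r\Big]^{1/2}.
$$

Hence $\Theta(r)\ge p_n^2/(p_n+e^{\gamma n}r)\ge p_n-e^{\gamma n}r$, that is,

$$
1-\Theta(r)\le q_n+e^{\gamma n}r .
$$

We use this bound for $e^{-(\gamma+1)(n+1)}<r\le e^{-(\gamma+1)n}$, and use $1-\Theta\le1$ for $r>e^{-(\gamma+1)}$. Since $q_n$ is the probability that $\sqrt{L_0}>n$, we have $\sum_{n\ge1}q_n\le\mathrm{Tr}\,\rho\sqrt{L_0}$. Together with (3) this gives

$$
I\big(\mathcal R(b):\mathcal R(\hat b)'\big)\le(\gamma+1)\Big[1+\sum_{n\ge1}(q_n+e^{-n})\Big]\le(\gamma+1)(2+K),
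$$

which is (8).
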